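\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\iterates}{\{1,2,3,4,6,8,12\}}

\title{Negative curves and regular iterates of rational surface maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Saleh: if a dominant rational self-map of a smooth complex projective surface has a regular, non-invertible iterate, then its $8$th or $12$th iterate is regular, and the map itself is regular unless the surface is toric. The map lifts to an endomorphism of a normal surface whose negative curves form chains and cycles, and the bound is read off from the way these curves are permuted. We also reprove the sharpness of the bound and the companion theorem for birational maps of $\bP^2$.
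\end{abstract}

\maketitle

\section{Introduction}

In \cite{Sal25}, Saleh determined how many iterations a non-invertible rational self-map of a surface can need in order to become regular. His work followed that of Bell, Ghioca, and Reichstein \cite{BGR24} on semiabelian varieties. The purpose of this paper is to give a simpler proof of his results, which we now state.

\begin{theorem}[{\cite[Theorem 1.1]{Sal25}}]
\label{thm:plane}
If a dominant rational self-map $\Phi$ of the complex projective plane has a regular, non-invertible iterate, then the least $i\ge1$ for which $\Phi^i$ is regular lies in $\iterates$. Each of these seven values is attained by a monomial map.
\end{theorem}

For birational maps the statement is as follows.

\begin{theorem}[{\cite[Theorem 1.2]{Sal25}}]
\label{thm:birational}
A birational self-map of the complex projective plane that has a regular iterate and no non-constant invariant rational function is an automorphism.
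\end{theorem}

The bound in Theorem \ref{thm:plane} is a special case of the main theorem.

\begin{theorem}[{\cite[Theorem 1.4]{Sal25}}]
\label{thm:main}
Let $\Phi\colon X\dra X$ be a dominant rational self-map of a smooth complex projective surface, and suppose that $\Phi^k$ is a non-invertible morphism for some $k\ge1$. Then we are in one of three cases:
\begin{enumerate}
\item[(i)] $X$ is a minimal surface of Kodaira dimension $\kappa(X)\ge0$, and $\Phi$ is regular;
\item[(ii)] $X$ is a $\bP^1$-bundle over a curve of positive genus, and $\Phi$ is regular;
\item[(iii)] $X$ is toric, and the least $i\ge1$ for which $\Phi^i$ is regular divides $8$ or $12$, that is, lies in $\iterates$.
\end{enumerate}
\end{theorem}

The proof in \cite{Sal25} treats $\bP^2$, $\bP^1\times\bP^1$, the other Hirzebruch surfaces, their blow-ups, and irrational ruled surfaces separately, each in several subcases. It uses the valuative dynamics of Favre and Jonsson \cite{FJ11}, the classification of totally invariant curves in $\bP^2$, Amerik's theorem on endomorphisms of projective bundles, and a singular inverse function theorem. We need none of these. Our proof rests on classical surface theory and on the next proposition, in which a \emph{negative curve} is an irreducible curve of negative self-intersection.

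\begin{proposition}
\label{prop:key}
In the setting of Theorem \ref{thm:main}, there are a normal projective surface $Y$, a birational morphism $\pi\colon Y\to X$, and a finite endomorphism $F$ of $Y$ with $\pi\circ F=\Phi\circ\pi$, such that:
\begin{enumerate}
\item[(a)] $Y$ has finitely many negative curves, $\sigma\colon C\mapsto F(C)$ is a permutation of them, and $F^{-1}(F(C))=C$ for each of them;
\item[(b)] $\Phi^i$ is regular if and only if $\sigma^i$ preserves the set of curves contracted by $\pi$;
\item[(c)] no three negative curves share a point, and each meets at most two others.
\end{enumerate}
\end{proposition}

\begin{remark}
Several ingredients come from earlier work, although we include their proofs. The model $Y$ is that of \cite[Proposition 7.1]{Sal25}, which adapts a construction of Favre and Kuznetsova \cite[Proposition 2.12]{FK25}; it is not used for the main theorems of \cite{Sal25}. The argument for (a) is Nakayama's \cite{Nak02}. Part (c) is a weak form of known results on totally invariant curves, which are usually derived from log canonicity \cite{BH14,Nak20,Nak23}; we get it directly from B\"ottcher's classical normalization. Lemma \ref{lem:ram} and its application to loops of curves are standard in that literature (see also \cite{Fuj02}), and Lemma \ref{lem:matrix} is the crystallographic restriction, as in \cite[Lemma 5.1]{Sal25}. Our chains of curves play the role of the segments of fixed valuations in \cite{FJ11,CX20,Sal25}. What we add is the reduction of Theorem \ref{thm:main} to the permutation $\sigma$, and the way in which its powers are controlled.
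\end{remark}

\subsection{Proof strategy for Theorems \ref{thm:plane} and \ref{thm:main}}
By (c), the negative curves of $Y$ form disjoint chains and cycles. If $X$ is not rational, then there turn out to be none, so that $Y=X$. If $X$ is rational, then at most two of the chains and cycles are not contracted by $\pi$. A symmetry of one or two chains has order dividing $4$. On a cycle, the numerically trivial divisors form a two-dimensional $\Q$-vector space, and the action of $F$ on this space produces the exponents $8$ and $12$.

\subsection{Proof strategy for Theorem \ref{thm:birational}}
A regular iterate of the map generates a Zariski dense subgroup of a commutative algebraic group with a dense orbit. The map commutes with this group, so it acts on the orbit as a translation.

\subsection{Notation and terminology}
We work over $\C$. Curves are irreducible unless we say otherwise, and a curve in $Y$ is \emph{exceptional} if $\pi$ contracts it. We write $\equiv$ for numerical equivalence, $N^1$ for the space of $\Q$-Cartier $\Q$-divisors modulo $\equiv$, $\rho$ for its dimension, and $\chi$ for the topological Euler characteristic. Preimages $f^{-1}(\cdot)$ are set-theoretic, while $f^*$ is the pullback of divisors.

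\subsection{Outline of the paper}
Section \ref{sec:examples} shows that the bound is sharp. Section \ref{sec:facts} lists the facts about surfaces that we quote, and Section \ref{sec:lemmas} contains three short lemmas. Proposition \ref{prop:key} is proved in Section \ref{sec:key}, and cycles are treated in Section \ref{sec:cycle}. The theorems are proved in Sections \ref{sec:proof} and \ref{sec:birational}.

\section{Examples}
\label{sec:examples}

An integer matrix $A=(a_{rs})$ with $\det A\ne0$ defines the monomial map
\[
\Phi_A\colon [x:y:1]\longmapsto[x^{a_{11}}y^{a_{12}}:x^{a_{21}}y^{a_{22}}:1],
\]
and $\Phi_A^j=\Phi_{A^j}$. If $A$ is a positive scalar, then $\Phi_A$ is regular. In the other direction, $\Phi_A$ contracts the line $x=0$ unless the minimum of $a_{11},a_{21},0$ is attained twice, and similarly for $y=0$. A dominant endomorphism of $\bP^2$ contracts no curve. So if $\Phi_A$ is regular, then both columns of $A$ lie in the union $L$ of the rays spanned by $(1,0)$, $(0,1)$, and $(-1,-1)$.

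\begin{example}
\label{ex:sharp}
The matrices $2\,\Id$ and $-2\,\Id$ realize $i=1$ and $i=2$ in Theorem \ref{thm:plane}. For the other values, take $A=\left(\begin{smallmatrix}0&-d\\1&t\end{smallmatrix}\right)$ with $(t,d)$ as in the table below. The columns of $A^j$ are $v_j$ and $v_{j+1}$, where $v_0=(1,0)$, $v_1=(0,1)$, and $v_{j+2}=tv_{j+1}-dv_j$.
\[
\begin{array}{c|c|l|l}
i&(t,d)&v_2,\ v_3,\ \dots&\text{scalar power}\\ \hline
3&(-2,4)&(-4,-2),\ (8,0)&A^3=8\,\Id\\
4&(0,2)&(-2,0)&A^2=-2\,\Id\\
6&(2,4)&(-4,2),\ (-8,0)&A^3=-8\,\Id\\
8&(2,2)&(-2,2),\ (-4,2),\ (-4,0)&A^4=-4\,\Id\\
12&(3,3)&(-3,3),\ (-9,6),\ (-18,9),\ (-27,9),\ (-27,0)&A^6=-27\,\Id
\end{array}
\]
In each row $A^i$ is a scalar greater than $1$, so $\Phi_A^i$ is regular and non-invertible. None of $v_2,\dots,v_{i-1}$ lies in $L$, so no earlier iterate is regular.
\end{example}

\section{Facts about projective surfaces}
\label{sec:facts}

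Let $X$ be a smooth projective surface, and let $\pi\colon Y\to X$ be a birational morphism from a normal projective surface. By Zariski's main theorem, each fiber of $\pi$ is a point or a connected union of exceptional curves, and $\pi$ is an isomorphism if there are no exceptional curves.

\begin{theorem}[{\cite[Propositions 1.2 and 17.1]{Lip69}}]
\label{thm:lipman}
The singularities of $Y$ are rational, and their local divisor class groups are finite. Hence there is an integer $m\ge1$ such that $mC$ is Cartier for every curve $C\subset Y$.
\end{theorem}

Thus intersection numbers of curves on $Y$ lie in $\frac1m\Z$. For two distinct curves the number is non-negative, and it is positive exactly when they meet. The Hodge index theorem, applied on a resolution of $Y$, gives:
\begin{equation}
\label{eq:hodge}
\text{if $P,Q$ are non-zero effective $\Q$-divisors with $P^2>0$ and $Q^2\ge0$, then $P\cdot Q>0$.}
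\end{equation}
Taking for $P$ the pullback of an ample curve, we see that exceptional curves are negative.

If $f$ is a surjective endomorphism of $Y$ (or of $X$), then $f_*f^*=\deg f$ on the finite-dimensional space $N^1$. So $f_*$ is bijective on $N^1$. In particular $f$ contracts no curve, and is therefore finite. If $f$ is not invertible, it follows that $\deg f\ge2$.

By the Enriques classification \cite{Bea96}, either $\kappa(X)\ge0$, or $X$ has a morphism onto a smooth curve with general fiber $\bP^1$, or $X=\bP^2$. The last fact is needed only for the word ``toric'' in Theorem \ref{thm:main}(iii), and plays no part in bounding the iterate.

\begin{theorem}[{\cite[Theorem 3]{Nak02}}]
\label{thm:toric}
A smooth projective rational surface with a non-invertible surjective endomorphism is toric.
\end{theorem}

\section{Lemmas}
\label{sec:lemmas}

\begin{lemma}
\label{lem:matrix}
If a positive power of $A\in\mathrm{GL}_2(\Q)$ is scalar, then $A^8$ or $A^{12}$ is a positive scalar.
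\end{lemma}

\begin{proof}
The matrix $A$ is diagonalizable over $\C$, and the ratio $\zeta$ of its eigenvalues is a root of unity of degree at most $2$ over $\Q$. So $\zeta^4=1$ or $\zeta^6=1$. Then $A^4$ or $A^6$ is a non-zero rational scalar, and its square is positive.
\end{proof}

\begin{lemma}
\label{lem:curve}
Let $a$ be an endomorphism of degree $q\ge2$ of a smooth projective curve $Z$, and let $S\subset Z$ be a non-empty finite set with $a^{-1}(S)=S$. Then $Z\simeq\bP^1$ and $|S|\le2$.
\end{lemma}

\begin{proof}
The ramification divisor of $a$ has degree $(q-1)\chi(Z)$ by the Riemann--Hurwitz formula, and the points of $S$ contribute $(q-1)|S|$ to it.
\end{proof}

\begin{lemma}
\label{lem:ram}
Let $f$ be a finite endomorphism of a normal projective surface $W$, and let $B$ be a reduced divisor, possibly zero, with $f^{-1}(B)=B$. If a positive multiple of $K_W+B$ is linearly equivalent to an effective divisor, then every curve along which $f$ ramifies lies in $B$.
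\end{lemma}

\begin{proof}
Let $R$ be the ramification divisor of $f$ with the components of $B$ removed. Then $K_W+B\sim f^*(K_W+B)+R$, and by induction
\[
K_W+B\sim (f^n)^*(K_W+B)+R+f^*R+\dots+(f^{n-1})^*R.
\]
Intersect with an ample Cartier divisor $H$. If $R\neq0$, we get $(K_W+B)\cdot H\ge n$ for every $n$, which is absurd.
\end{proof}

\section{Proof of the key proposition}
\label{sec:key}

Let $Y$ be the normalization of the closure of the image of the rational map
\[
X\dra X^k,\qquad x\longmapsto(x,\Phi(x),\dots,\Phi^{k-1}(x)),
\]
and let $\pi\colon Y\to X$ be the first projection. The morphism
\[
(x_1,\dots,x_k)\longmapsto(x_2,\dots,x_k,\Phi^k(x_1))
\]
maps this closure onto itself. It therefore lifts to a surjective endomorphism $F$ of $Y$ with $\pi\circ F=\Phi\circ\pi$. By Section \ref{sec:facts}, $F$ is finite, and its degree $\delta$ is at least $2$ because $\delta^k=\deg\Phi^k\geq 2$.

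\begin{proof}[Proof of Proposition \ref{prop:key}(a)]
Let $C$ be a negative curve, and let $C'$ be a curve with $F(C')=F(C)$. Since $F_*$ is injective on $N^1(Y)$, the class of $C'$ is a positive multiple of that of $C$. So $C'\cdot C<0$, and $C'=C$. Thus $F^*(F(C))=eC$, where $e$ is the ramification index along $C$, and
\begin{equation}
\label{eq:self}
\delta\cdot F(C)^2=e^2\cdot C^2 .
\end{equation}
It follows that $\sigma$ is an injective self-map of the set of negative curves, and that it divides $C^2$ by $\delta$ unless $F$ ramifies along $C$. Self-intersection numbers lie in $\frac1m\Z$, so each forward orbit of $\sigma$ visits the finite set of ramification curves infinitely often. By injectivity, each orbit is periodic. As each orbit contains a ramification curve, there are finitely many of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}(b)]
The map $\Phi^i$ is regular exactly when $\pi\circ F^i$ factors through $\pi$. Since $\pi$ is proper and $\pi_*\mathcal O_Y=\mathcal O_X$, this happens exactly when $\pi\circ F^i$ is constant on the fibers of $\pi$, that is, when $F^i$ sends exceptional curves to exceptional curves.
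\end{proof}

Let $\Sigma$ be the finite set of points that lie on more than one negative curve. By (a) we have $F^{-1}(\Sigma)=\Sigma$, so the surjective map $F$ permutes $\Sigma$. Choose an even multiple $N$ of $k$ such that $F^N$ fixes each negative curve and each point of $\Sigma$, and set
\[
G=F^N,\qquad g=\Phi^N,\qquad q=\delta^{N/2}\ge2 .
\]
Both $G$ and $g$ are finite morphisms of degree $q^2$. Equation \eqref{eq:self}, applied to $G$, shows that
\begin{equation}
\label{eq:q}
G^*C=qC\quad\text{for every negative curve }C.
\end{equation}
So $G$ ramifies with index $q$ along $C$, and $G|_C\colon C\to C$ has degree $q^2/q=q$.

\begin{proof}[Proof of Proposition \ref{prop:key}(c)]
By Lemma \ref{lem:curve}, applied to the normalization of a negative curve, each negative curve contains at most two points of $\Sigma$. So it suffices to rule out three distinct negative curves $C_1,C_2,C_3$ through a point $p$.

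We work in the analytic topology near $p=G(p)$. For $j=1,2$, let $h_j$ be a local equation of $mC_j$. By \eqref{eq:q},
\[
h_j\circ G=\exp(u_j)\,h_j^q
\]
for some holomorphic function $u_j$. The point $p$ is an isolated zero of $h=(h_1,h_2)$. Hence, inside a small compact neighborhood of $p$, the sets $\{|h_1|,|h_2|<\varepsilon\}$ form a neighborhood basis at $p$. As $q\ge2$, they are mapped into themselves by $G$ when $\varepsilon$ is small. On such a set the series
\[
w_j=\sum_{n\ge0}q^{-n-1}\,u_j\circ G^n
\]
converges uniformly, and $w_j\circ G+u_j=qw_j$. Replacing $h_j$ by $\exp(w_j)h_j$, we may assume that $h_j\circ G=h_j^q$. Then
\[
\omega=\frac{dh_1}{h_1}\wedge\frac{dh_2}{h_2}\qquad\text{satisfies}\qquad G^*\omega=q^2\omega ,
\]
and $\omega\ne0$ because the germ $h$ is finite. The form $\omega$ has no pole along $C_3$. Let $r\ge0$ be its least order of vanishing along a local branch of $C_3$ at $p$. Since $G$ maps $C_3$ to itself with ramification index $q$, the form $G^*\omega$ vanishes to order at least $qr+q-1>r$ along every such branch. This contradicts $G^*\omega=q^2\omega$.
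\end{proof}

Let $\Gamma\subset Y$ be the union of the negative curves. Consider the simple graph whose vertices are these curves, two being adjacent when they meet. By (a), $\sigma$ is an automorphism of this graph. By (c), each connected component of the graph is a path or a polygon with at least three vertices. We call the corresponding connected component $D$ of $\Gamma$ a \emph{chain} or a \emph{cycle}. The description of the fibers of $\pi$ gives $\pi^{-1}(\pi(D))=D$.

\begin{lemma}
\label{lem:invariant}
If a connected component $D$ of $\Gamma$ supports an effective $\Q$-divisor $P$ with $P^2>0$, then $F^{-1}(D)=D$.
\end{lemma}

\begin{proof}
The set $F^{-1}(D)$ is a connected component of $\Gamma$. It supports $F^*P$, whose square is $\delta P^2>0$, so it meets $D$ by \eqref{eq:hodge}.
\end{proof}

\section{The case of a cycle}
\label{sec:cycle}

We keep the notation of Section \ref{sec:key}.

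\begin{proposition}
\label{prop:cycle}
Suppose that $X$ is rational and that $\Gamma$ contains a cycle $D$ which $\pi$ does not contract to a point. Then $\Phi^8$ or $\Phi^{12}$ is regular.
\end{proposition}

\begin{proof}
List the curves of $D$ in cyclic order as $C_1,\dots,C_n$, with $C_1$ not exceptional. Let $M$ be the space of numerically trivial $\Q$-divisors supported on $D$.

\smallskip
\textbf{Step 1.} \emph{We have $\dim M\ge2$, and $D$ contains every non-exceptional negative curve.}

Let $B=\pi(D)$, a connected reduced divisor. From $\pi^{-1}(B)=D=G^{-1}(D)$ we get $g^{-1}(B)=B$. Collapsing $C_2\cup\dots\cup C_n$ to a point maps $D$ onto the space obtained from $C_1$ by gluing two distinct points. This map factors through $B$, and it sends a loop going once around $D$ to a non-zero rational homology class. Hence $b_1(B)\ge1$, and so $B$ has arithmetic genus $p_a(B)\ge1$. Since $X$ is rational, Riemann--Roch gives
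\[
h^0(K_X+B)\ge1+\tfrac12(K_X+B)\cdot B=p_a(B)\ge1 .
\]
By Lemma \ref{lem:ram}, the ramification divisor of $g$ is supported on $B$. If $C$ is a non-exceptional negative curve, then $g$ ramifies along $\pi(C)$ by \eqref{eq:q}, and so $C\subset D$.

Moreover, $g$ restricts to an unramified covering of degree $q^2>1$ of the smooth surface $X\setminus B$ by itself. Therefore $\chi(X\setminus B)=0$. If $s$ is the number of irreducible components of $B$, then
\[
\rho(X)+2=\chi(X)=\chi(B)=1-b_1(B)+s\le s .
\]
So $B$ supports two linearly independent numerically trivial divisors, and their pullbacks lie in $M$.

\smallskip
\textbf{Step 2.} \emph{We have $\dim M=2$ and $F^{-1}(D)=D$.}

Intersecting an element $\sum a_jC_j$ of $M$ with $C_j$ gives
\[
a_{j-1}\,(C_{j-1}\cdot C_j)+a_j\,C_j^2+a_{j+1}\,(C_{j+1}\cdot C_j)=0 ,
\]
with indices modulo $n$. As $C_{j+1}\cdot C_j>0$, the pair $(a_1,a_2)$ determines all the coefficients. By Step 1, the map $(a_1,a_2)\colon M\to\Q^2$ is thus an isomorphism.

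Write the element with $(a_1,a_2)=(1,-1)$ as $P-Q$, where $P$ and $Q$ are effective and have no common component. Since $P\equiv Q$, the divisor $P$ is nef and $P^2=P\cdot Q\ge C_1\cdot C_2>0$. Lemma \ref{lem:invariant} now gives $F^{-1}(D)=D$.

\smallskip
\textbf{Step 3.} \emph{Conclusion.}

The support of $P$ is connected. Otherwise $P=P'+P''$ for non-zero effective divisors with disjoint supports. Their squares $P\cdot P'$ and $P\cdot P''$ would be non-negative with positive sum, contrary to \eqref{eq:hodge}. So the components of $P$ form an arc of the polygon, which contains $C_1$ but not $C_2$.

By Step 2, $F^*$ acts on $M\simeq\Q^2$, and $(F^*)^N=q\,\Id$ there by \eqref{eq:q}. By Lemma \ref{lem:matrix}, there is $i\in\{8,12\}$ such that $(F^i)^*$ acts on $M$ as a scalar $c>0$. Comparing positive parts in $(F^i)^*(P-Q)=c(P-Q)$, we find $(F^i)^*P=cP$, so $\sigma^i$ preserves the arc. Since $i$ is even, $\sigma^i$ acts on the polygon as a rotation, and a rotation that preserves a non-empty proper arc is trivial.

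By Step 1, $\sigma^i$ therefore fixes every non-exceptional negative curve. So it preserves the set of exceptional curves, and $\Phi^i$ is regular by Proposition \ref{prop:key}(b).
\end{proof}

\section{Proof of Theorems \ref{thm:plane} and \ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:key}(b), the exponents $i$ for which $\Phi^i$ is regular are the multiples of the least one. In view of Theorem \ref{thm:toric}, it is enough to show that either (i) or (ii) holds, or $X$ is rational and one of $\Phi^8,\Phi^{12}$ is regular. We follow the Enriques classification.

\smallskip
\textbf{Case 1.} $\kappa(X)\ge0$. A non-zero pluricanonical form on $X$ pulls back to one on $Y$. By Lemma \ref{lem:ram} with $B=0$, the map $G$ ramifies along no curve. So $Y$ has no negative curves, by \eqref{eq:q}. Hence $\pi$ is an isomorphism, $X$ is minimal, and (i) holds.

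\smallskip
\textbf{Case 2.} There is a morphism from $X$ onto a smooth curve $Z$ with general fiber $\bP^1$. Let $\tau\colon Y\to Z$ be its composition with $\pi$. The fibers of $\tau$ are connected, and every exceptional curve lies in a reducible one. So if all fibers of $\tau$ are irreducible, then $\pi$ is an isomorphism, $X$ is a $\bP^1$-bundle over $Z$, and $\Phi$ is regular, as required.

Otherwise, let $T=\tau^*z$ be any reducible fiber. Each component $C$ of $T$ meets another one and satisfies $C\cdot T=0$, so it is negative. Thus $G^*T=qT$ by \eqref{eq:q}. For every fiber $T'$ we get $G_*T'\cdot T=q\,T'\cdot T=0$. So $G$ maps fibers into fibers, and $\tau\circ G=a\circ\tau$ for an endomorphism $a$ of $Z$. The equation $G^*T=qT$ now reads $a^*z=qz$. By Lemma \ref{lem:curve}, there are at most two reducible fibers and $Z\simeq\bP^1$. In particular $X$ is rational.

A negative curve either lies in a reducible fiber or meets every fiber. Hence $\Gamma$ has at most two connected components, and each contains a whole fiber, so neither is contracted by $\pi$. If one of them is a cycle, we apply Proposition \ref{prop:cycle}. If not, $\sigma^2$ maps each chain to itself, so $\sigma^4$ is the identity and $\Phi^4$ is regular.

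\smallskip
\textbf{Case 3.} $X=\bP^2$. If every negative curve is exceptional, then $\Phi$ is regular by Proposition \ref{prop:key}(b). Otherwise, let $C$ be a non-exceptional negative curve, and let $D$ be its connected component in $\Gamma$. Any two plane curves meet and $D=\pi^{-1}(\pi(D))$, so $D$ contains all non-exceptional negative curves. It also supports $\pi^*(\pi(C))$, which has positive square, so $F^{-1}(D)=D$ by Lemma \ref{lem:invariant}. If $D$ is a cycle, we apply Proposition \ref{prop:cycle}. If $D$ is a chain, then $\sigma^2$ fixes each of its curves, and $\Phi^2$ is regular by Proposition \ref{prop:key}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Combine Theorem \ref{thm:main} with Example \ref{ex:sharp}.
\end{proof}

\section{Proof of Theorem \ref{thm:birational}}
\label{sec:birational}

We use the following standard consequence of Rosenlicht's theorem \cite[Theorem 2]{Ros56}: if an algebraic group acts on an irreducible variety and every invariant rational function is constant, then there is a dense open orbit.

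\begin{proof}[Proof of Theorem \ref{thm:birational}]
Let $\Phi$ be the map. A regular iterate $\Phi^k$ is finite and birational, so it lies in $\mathrm{PGL}_3(\C)$. Let $H$ be the Zariski closure of the group that it generates. Then $H$ is commutative, and after replacing $k$ by a multiple we may assume that $H$ is connected.

If a rational function $u$ is $H$-invariant, then the coefficients of $\prod_{j=0}^{k-1}(t-u\circ\Phi^j)$ are $\Phi$-invariant. They are therefore constant, and so is $u$. Hence $H$ has a dense open orbit $O\subset\bP^2$.

The rational maps $(h,x)\mapsto\Phi(hx)$ and $(h,x)\mapsto h\Phi(x)$ on $H\times\bP^2$ agree when $h$ is a power of $\Phi^k$, so they are equal by density. Choose $x_0\in O$ such that $\Phi$ is defined at $x_0$ and $\Phi(x_0)\in O$, and write $\Phi(x_0)=h_0x_0$ with $h_0\in H$. For general $h\in H$ we have
\[
\Phi(hx_0)=h\Phi(x_0)=hh_0x_0=h_0(hx_0).
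\]
Thus $\Phi$ agrees with the automorphism $h_0$ on a dense set, and so $\Phi=h_0$.
\end{proof}

\end{document}
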